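\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\id}{id}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ul}{\underline}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Ko}[Le]{Corollary}
\newtheorem{Theo}[Le]{Theorem}
\newtheorem*{TheoB}{Theorem}
\newtheorem{Prop}[Le]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\newtheorem{Bem}[Le]{Remark}
\newtheorem{Bsp}[Le]{Example}
\newtheorem{Nota}[Le]{Notation}

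\title[Nilpotence in the test module filtration]{Nilpotence in the test module filtration along an arbitrary ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
St\"abler showed that a non-zero graded piece of the test module filtration along a hypersurface is nilpotent if and only if $p$ divides the denominator of its exponent $\lambda$. We treat arbitrary ideals $\fa$ in $F$-finite rings. We give a criterion for nilpotence and a formula for the length of the associated crystal, both valid for every $\lambda$. The denominator alone decides nilpotence for $\lambda>\ell-1$, where $\ell$ is the analytic spread of $\fa$. This range is optimal in every characteristic, even for radical complete intersections. Outside it, the denominator criterion can fail for infinitely many reductions of one ideal, at an $F$-pure threshold that equals the log canonical threshold.

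As applications we prove Skoda's theorem for non-$F$-pure modules and answer questions of St\"abler, of Fujino, Schwede and Takagi, and of Quinlan-Gallego.
\end{abstract}

\maketitle

\section*{Introduction}

To begin with, let $R=\Fp[x_1,\ldots,x_n]$. Let $\kappa\colon R\to R$ be the additive map that takes $\prod x_i^{b_i}$ to $\prod x_i^{(b_i+1)/p-1}$ if all these exponents are integers, and to zero otherwise. The test ideals of an ideal $\fa\neq0$ are
\[\tau(R,\fa^\lambda)=\kappa^e(\fa^{\lceil\lambda p^e\rceil})\qquad(e\gg0).\]
They decrease with $\lambda$. The exponents at which they drop are the $F$-jumping numbers of $\fa$, and the first of these is the $F$-pure threshold.

More generally, a Cartier module over an $F$-finite ring $R$ is a finitely generated module $M$ with an additive map $\kappa\colon M\to M$ such that $\kappa(r^pm)=r\kappa(m)$. It has test modules $\tau(M,\fa^\lambda)$ (\cite{Bl}, \cite{BS}), and we write
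\[Gr^\lambda M=\tau(M,\fa^{\lambda-\eps})/\tau(M,\fa^\lambda)\qquad(0<\eps\ll1).\]

Suppose that $\fa=(f)$, that $R$ is essentially of finite type over an $F$-finite field and that $Gr^\lambda M\neq0$. St\"abler proved in \cite[Lemma 2.2, Theorem 2.3]{St} that $\kappa^ef^a$ acts on $Gr^\lambda M$ exactly for $a\geq\lambda(p^e-1)$, and that the action is non-nilpotent exactly when equality holds. Thus the jumps that survive in the category of Cartier crystals are those in $\Zp$, the rational numbers with denominator prime to $p$. A closely related result of Hern\'andez says that a hypersurface in an $F$-pure ring is sharply $F$-pure at its $F$-pure threshold if and only if the threshold lies in $\Zp$ (\cite[Theorem 4.9]{He}).

The statement one would hope for is the same dichotomy for every ideal. A positive answer to the last question of \cite[Section 4]{St} would imply it. We show that it is false, find the exact range of exponents in which it holds, and prove a replacement that covers all exponents.

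\subsection*{Nilpotence along an ideal}
Let $\ell\geq1$ bound the analytic spread of $\fa$ at all primes containing it. For instance, the number of generators of $\fa$ will do. The Cartier algebra
\[\cC^\lambda=\bigoplus_{e\geq0}\kappa^e\fa^{\lceil\lambda(p^e-1)\rceil}\]
acts on $Gr^\lambda M$ (cf.\ \cite[Section 4]{StV}), and $Gr^\lambda M$ is \emph{nilpotent} if a power of $\cC^\lambda_+$ annihilates it. For $g\in\fa^n$ with $n\geq1$, write $Gr_g^\mu M$ for the graded pieces along $g$. There is a natural map $Gr_g^{\lambda/n}M\to Gr^\lambda M$. If it is non-zero, we say that the $F$-jumping number $\lambda/n$ of $g$ \emph{detects} $\lambda$.

\begin{TheoB}[cf.\ Theorems \ref{Range}, \ref{Criterion} and \ref{Length}]
Let $R$ be a noetherian $F$-finite ring, $(M,\kappa)$ a Cartier module and $\fa$ an ideal.
\begin{enumerate}[(a)]
\item Every $F$-jumping number $\lambda$ along $\fa$ is detected by an $F$-jumping number of some hypersurface. The module $Gr^\lambda M$ is nilpotent if and only if all numbers that detect $\lambda$ have denominator divisible by $p$.
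\item There are $\alpha_1,\ldots,\alpha_m\in\Zp\cap(0,\ell]$, unique up to order, such that for every $\lambda>0$ the length of $Gr^\lambda M$ up to nilpotence is the number of $i$ with $\lambda-\alpha_i\in\ZZ_{\geq0}$.
\item Let $\lambda>\ell-1$ be an $F$-jumping number. Then $\kappa^e\fa^a$ acts on $Gr^\lambda M$ if and only if $a\geq\lambda(p^e-1)$. The action is surjective if equality holds and zero otherwise. Hence $Gr^\lambda M$ is nilpotent if and only if $\lambda\notin\Zp$.
\end{enumerate}
\end{TheoB}

For $\ell=1$, part (c) is St\"abler's theorem. Once the filtration is set up, (c) follows from Skoda's theorem by his argument. Parts (a) and (b) reach the exponents where Skoda's theorem is unavailable. For (a) we adapt Levitzki's theorem on semigroups of nilpotent matrices. For (b) we view the whole associated graded module as one Cartier module over the Rees algebra. Rees algebras are used for related purposes by Ajit and Simper in \cite{AS}.

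\subsection*{Failure of the denominator criterion}
The ideal $(x^2,y^2)$ in characteristic $2$ has a nilpotent graded piece at $\lambda=1$. One might suspect that this behavior disappears after passing to integral closures or to large primes. It does not.

\begin{TheoB}[cf.\ Theorems \ref{Sharp} and \ref{Cubics}]\leavevmode
\begin{enumerate}[(a)]
\item For every prime $p$, every $\ell\geq2$ and every rational $0<\lambda\leq\ell-1$ there is a radical complete intersection of height $\ell$ in a polynomial ring $R$ over $\Fp$ for which $Gr^\lambda R$ is non-zero and nilpotent.
\item The ideal $(x^3-y^3,\,x^3-z^3)$ has log canonical threshold $1$, and it has $F$-pure threshold $1$ for every $p\geq5$. Its graded piece $Gr^1R=\Fp$ is nilpotent if and only if $p\equiv2\bmod3$.
\end{enumerate}
\end{TheoB}

So for non-principal ideals, equality of the two thresholds does not imply sharp $F$-purity at the threshold, however large $p$ is. The same example gives a negative answer to \cite[Question 6.16]{QG} on Bernstein-Sato roots (Corollary \ref{Roots}).

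\subsection*{Consequences for non-$F$-pure modules}
The non-$F$-pure module $\sigma(M,\fa^\lambda)$ is the stable image $(\cC_+^\lambda)^hM$, $h\gg0$. It generalizes the non-$F$-pure ideals of Fujino, Schwede and Takagi \cite{FST}. In \cite[Section 4]{St} it is computed when $\fa=(f)$ and $M_f$ is $F$-regular, and Skoda's theorem is left as a question beyond that case, even for principal ideals.

\begin{TheoB}[cf.\ Theorem \ref{Sigma} and Corollary \ref{SigmaSkoda}]
Let $R$ be a noetherian $F$-finite ring, $(M,\kappa)$ a Cartier module and $\fa$ an ideal.
\begin{enumerate}[(a)]
\item One has $\sigma(M,\fa^\lambda)=\fa\,\sigma(M,\fa^{\lambda-1})$ for all $\lambda>\ell$.
\item Suppose that $M$ is $F$-regular outside $V(\fa)$. Then $\sigma(M,\fa^\lambda)=\tau(M,\fa^\lambda)$ for $\lambda\notin\Zp$, and $\sigma(M,\fa^\lambda)=\tau(M,\fa^{\lambda-\eps})$ for $\lambda\in\Zp$ with $\lambda>\ell-1$.
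\end{enumerate}
\end{TheoB}

Both bounds are optimal. We also show that two of the candidates for the non-$F$-pure ideal considered in \cite{FST} agree for $\lambda>\ell-1$ but differ in general (Example \ref{Veronese}).

\section{Test modules along an ideal}
\label{Review}

This section sets up the filtrations in the generality that we need. The arguments are adaptations of known ones, and we name their sources as we go.

All rings are noetherian and $F$-finite, modules are finitely generated, and $q$ always stands for $p^e$. Expressions such as $\kappa^e\fa^nN$ are read from right to left. If $N$ is an $R$-submodule of a Cartier module, then so is $\kappa^eN$. Its formation commutes with localization, and $I\kappa^eN=\kappa^eI^{[q]}N$ for every ideal $I$.

A \emph{Cartier algebra} is a graded ring $\cC=\bigoplus_{e\geq0}\cC_e$ with $\cC_0=R$ and $r\varphi=\varphi r^q$ for $\varphi\in\cC_e$. Put $\cC_+=\bigoplus_{e\geq1}\cC_e$. A $\cC$-module $N$, always assumed finitely generated over $R$, is \emph{nilpotent} if $\cC_+^hN=0$ for some $h$, and \emph{$F$-pure} if $\cC_+N=N$. For a Cartier module these terms refer to $\bigoplus_e\kappa^eR$. Quotients of $F$-pure modules are $F$-pure. The annihilator of an $F$-pure module is radical, since $r^pN=0$ implies $rN=r\cC_+N\subseteq\cC_+r^pN=0$.

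We rely on two finiteness results.

\begin{Theo}\label{Finiteness}\leavevmode
\begin{enumerate}[(a)]
\item \textup{(\cite[Proposition 2.13]{Bl})} For every $\cC$-module $N$ the chain $\cC_+^hN$ stabilizes. Its stable member $\ul N$ is the largest $F$-pure submodule of $N$.
\item \textup{(\cite[Main Theorem]{BB})} Every descending chain of $F$-pure Cartier submodules of a Cartier module stabilizes.
\end{enumerate}
\end{Theo}

\begin{Nota}
We fix a Cartier module $(M,\kappa)$, an ideal $\fa$, and an integer $\ell\geq1$ such that $\fa R_\fp$ has analytic spread at most $\ell$ for all primes $\fp\supseteq\fa$. A bar over an ideal denotes integral closure.
\end{Nota}

If $P$ is an $F$-pure Cartier module and $I$ is an ideal, then $IP=\kappa I^{[p]}P\subseteq\kappa IP$. So the modules $\kappa^eIP$ ascend to an $F$-pure Cartier submodule. We define
\[M_0=\kappa^e\fa\ul M\qquad(e\gg0).\]
For every $c\geq0$ we then have
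\begin{equation}\label{eq.M0}
\kappa^e\fa^cM_0=M_0\qquad(e\gg0).
\end{equation}
Indeed, let $P\subseteq M_0$ be the stable value of the left side. The $F$-pure module $\ul M/P$ is killed by $\fa^{c+1}$, hence by $\fa$. Thus $\fa\ul M\subseteq P$ and $M_0\subseteq P$.

\begin{Def}
For real $t\geq0$ the modules $\kappa^e\fa^{\lceil tq\rceil}M_0$ ascend with $e$, because $M_0=\kappa M_0$. We write $W^t=W^tM$ for their stable value.
\end{Def}

We will see that the test module filtration is a special case. For principal ideals, a filtration of this kind is studied by Takeuchi in \cite{Ta}. The next two lemmas follow the proof of Skoda's theorem by Hara and Takagi \cite{HT}, and \cite[Lemma 2.1]{St}.

\begin{Le}\label{Pigeonhole}
If $R$ is local, then there is $c\geq0$ such that $\fa^n=\fa^{[q]}\fa^{n-q}$ for all $q$ and all $n\geq\ell q+c$.
\end{Le}
\begin{proof}
We may assume that $\fa$ lies in the maximal ideal $\fm$. The equality can be checked after the faithfully flat extension $R\to R[x]_{\fm R[x]}$. There $\fa$ has a reduction $\fb$ with $\ell$ generators (\cite[Sections 8.3 and 8.4]{HS}), say $\fa^n=\fb^{n-c}\fa^c$ for $n\geq c$. If $n-c\geq\ell q$, then every monomial of degree $n-c$ in these generators is divisible by the $q$th power of one of them. Hence $\fa^n\subseteq\fa^{[q]}\fa^{n-q}$. The other inclusion is clear.
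\end{proof}

\begin{Le}\label{Basic}
Let $t\geq0$.
\begin{enumerate}[(a)]
\item The filtration $W$ is non-increasing and right-continuous.
\item For each $c\geq0$ one has $W^t=\kappa^e\fa^{\lceil tq\rceil+c}M_0$ for $e\gg0$.
\item $\kappa W^t=W^{t/p}$.
\item $\overline{\fa^n}\,W^t\subseteq W^{t+n}$. If $t<n$, then $\overline{\fa^n}\,\ul M\subseteq W^t$.
\item $W^{t+1}=\fa W^t$ if $t\geq\ell-1$.
\end{enumerate}
\end{Le}
\begin{proof}
Monotonicity and (c) are immediate from the definition. Choose $e$ with $W^t=\kappa^e\fa^{\lceil tq\rceil}M_0$. By \eqref{eq.M0} there is $q'=p^{e'}$ with $M_0=\kappa^{e'}\fa M_0$. Then
\[W^t\subseteq\kappa^{e+e'}\fa^{\lceil tq\rceil q'+1}M_0\subseteq W^{t+1/(qq')},\]
which proves (a). For (b), pick $t'>t$ with $W^{t'}=W^t$ and note that $\lceil tq\rceil+c\leq\lceil t'q\rceil$ for $e\gg0$.

For (d), let $g\in\overline{\fa^n}$. An equation of integral dependence gives $c$ such that $g^k\in\fa^{n(k-c)}$ for all $k\geq c$. By (b), for $e\gg0$,
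\[gW^t=\kappa^eg^q\fa^{\lceil tq\rceil+nc}M_0\subseteq\kappa^e\fa^{\lceil tq\rceil+nq}M_0\subseteq W^{t+n}.\]
If $t<n$, then likewise $g\ul M=\kappa^eg^q\ul M\subseteq\kappa^e\fa^{n(q-c)-1}M_0\subseteq W^t$ for $e\gg0$.

For (e) we may assume that $t>\ell-1$, by (a), and that $R$ is local. For $e\gg0$, Lemma \ref{Pigeonhole} gives $W^{t+1}=\kappa^e\fa^{[q]}\fa^{\lceil tq\rceil}M_0=\fa W^t$.
\end{proof}

Call $\lambda>0$ a \emph{jump} if $W^t\neq W^\lambda$ for all $t<\lambda$. The following proof uses the strategy of Katzman, Lyubeznik and Zhang \cite{KLZ}. For test ideals of non-principal ideals the result is due to Schwede and Tucker \cite{ST}.

\begin{Prop}\label{Discrete}
The jumps are rational, and each bounded interval contains only finitely many.
\end{Prop}
\begin{proof}
Let $J$ be the set of jumps. By right-continuity, $J$ is countable and closed in $\mathbb R$, and it does not accumulate at any point from the right. Lemma \ref{Basic} (c) gives $pJ\subseteq J$. By Lemma \ref{Basic} (e), if $\lambda\in J$ and $\lambda>\ell$, then $\lambda-1\in J$.

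We first show that no rational $\lambda>0$ is an accumulation point of $J$. After multiplying by a power of $p$ we may assume that $\lambda>\ell-1$ and that $a=\lambda(q-1)$ is an integer for some $e\geq1$. For $0<\delta\leq\lambda-\ell+1$, Lemma \ref{Basic} gives $\kappa^e\fa^aW^{\lambda-\delta}=W^{\lambda-\delta/q}$. By Theorem \ref{Finiteness} (a), applied to the algebra generated by $\kappa^e\fa^a$, the chain $W^{\lambda-\delta/q^h}$ stabilizes. So $J$ does not accumulate at $\lambda$.

The image $\bar J$ of $J$ in $\mathbb R/\ZZ$ is the image of $J\cap[0,\ell]$. It is therefore compact and countable, and it has no rational accumulation point. Suppose that it is infinite. Its accumulation points form a non-empty compact set that is stable under multiplication by $p$. Choose a minimal non-empty closed stable subset $K$ of this set. Being countable and compact, $K$ has an isolated point $x$. By minimality, $x$ lies in the closure of $\{p^nx:n\geq1\}$. Hence $p^nx=x$ for some $n\geq1$, so $x$ is rational, a contradiction. Thus $\bar J$ is finite. As it is stable under multiplication by $p$, its points are rational.
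\end{proof}

For $\lambda>0$ we may now put
\[W^{\lambda-}=W^{\lambda-\eps}\quad(0<\eps\ll1),\qquad Gr_W^\lambda M=W^{\lambda-}/W^\lambda.\]

We turn to test modules in the sense of \cite{BS}. Let $\cE^t=R\oplus\bigoplus_{e\geq1}\kappa^e\fa^{\lceil tq\rceil}$. Then $\tau(M,\fa^t)$ is the smallest $\cE^t$-submodule $N\subseteq M$ such that
\begin{equation}\label{eq.test}
H^0_\eta(M)_\eta/H^0_\eta(N)_\eta\text{ is nilpotent for every associated prime $\eta$ of $M$.}
\end{equation}
For $t=0$ we write $\tau(M)$. In this case \eqref{eq.test} says that $N_\eta$ contains the largest $F$-pure submodule of $H^0_\eta(M)_\eta$. This condition is preserved by finite intersections and by $N\mapsto\ul N$. So $\tau(M)$ exists and is $F$-pure, by Theorem \ref{Finiteness} (b). We say that $M$ is \emph{$F$-regular outside $V(\fa)$} if $M/\tau(M)$ is supported in $V(\fa)$.

\begin{Prop}\label{TauIsW}
Let $T=\tau(M)$. Then $\tau(M,\fa^t)=W^tT$ for all $t>0$. If $M$ is $F$-regular outside $V(\fa)$, then also $\tau(M,\fa^t)=W^tM$.
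\end{Prop}
\begin{proof}
If $\eta\supseteq\fa$, then $H^0_\eta(M)$ is killed by a power of $\fa$, so it is $\cE^t$-nilpotent. If $\eta\not\supseteq\fa$, then $\cE^t$ and $\cE^0$ agree at $\eta$, and $(W^tT)_\eta=T_\eta$. Hence the $\cE^t$-submodule $W^tT$ satisfies \eqref{eq.test}.

Let $N$ be any $\cE^t$-submodule satisfying \eqref{eq.test}, and let $N'=(N:_M\fa^\infty)$. For $n\gg0$ we have $\fa^n\kappa N'\subseteq\kappa\fa^{np}N'\subseteq\kappa\fa^{\lceil tp\rceil}N\subseteq N$. So $N'$ is a Cartier submodule. It contains $H^0_\eta(M)$ for $\eta\supseteq\fa$ and agrees with $N$ at the other primes. Thus it satisfies \eqref{eq.test} for $\cE^0$, and $T\subseteq N'$. This means that $\fa^cT\subseteq N$ for some $c$. Lemma \ref{Basic} (b) now gives $W^tT\subseteq\kappa^e\fa^{\lceil tq\rceil}N\subseteq N$.

If $M$ is $F$-regular outside $V(\fa)$, then $\fa$ kills the $F$-pure module $\ul M/T$, so $M_0\subseteq T$. By \eqref{eq.M0}, $M_0=\kappa^e\fa M_0\subseteq T_0\subseteq M_0$ for $e\gg0$. Hence $W^tM=W^tT$.
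\end{proof}

\section{Nilpotence of the graded pieces}

We prove the results of this section for $Gr^\lambda_WM$, with $M$ an arbitrary Cartier module. By Proposition \ref{TauIsW} we have $Gr^\lambda M=Gr^\lambda_W\tau(M)$ along every ideal. So the first theorem of the introduction follows by applying them to $\tau(M)$.

\begin{Theo}\label{Range}
Let $\lambda>0$, and let $e\geq1$ and $a\geq0$ be integers.
\begin{enumerate}[(a)]
\item If $a\geq\lambda(q-1)$, then $\kappa^e\overline{\fa^a}$ preserves $W^\lambda$ and $W^{\lambda-}$. If $a>\lambda(q-1)$, then it acts as zero on $Gr^\lambda_WM$.
\item If $\lambda>\ell-1$ and $a=\lambda(q-1)$, then $\kappa^e\fa^aW^{\lambda-}=W^{\lambda-}$.
\item If $\lambda>\ell-1$ is a jump and $a<\lambda(q-1)$, then $\kappa^e\fa^a$ does not preserve $W^\lambda$.
\end{enumerate}
\end{Theo}
\begin{proof}
Write $a=\lambda(q-1)+\delta$. For $0\leq\eps\leq\lambda$, Lemma \ref{Basic} (c) and (d) give
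\[\kappa^e\fa^aW^{\lambda-\eps}\subseteq\kappa^e\overline{\fa^a}\,W^{\lambda-\eps}\subseteq W^{\lambda+(\delta-\eps)/q}.\]
By Lemma \ref{Basic} (e), both inclusions are equalities if $\lambda-\eps\geq\ell-1$. All assertions follow by taking $\eps=0$ and $0<\eps\ll1$.
\end{proof}

From now on we regard $Gr_W^\lambda M$ as a module over $\cC^\lambda=\bigoplus_e\kappa^e\fa^{\lceil\lambda(q-1)\rceil}$. The piece $\cC^\lambda_e$ acts as zero unless $\lambda(q-1)\in\ZZ$.

To handle the exponents $\lambda\leq\ell-1$ we need a version of Levitzki's theorem (see \cite[Chapter 2]{RR}) for Cartier operators.

\begin{Le}\label{Levitzki}
Let $Q$ be a module over a Cartier algebra $\cC$. Let $\Sigma$ be a multiplicatively closed set of homogeneous elements of $\cC_+$ such that $\cC_+Q'=\sum_{\varphi\in\Sigma}\varphi Q'$ for all $\cC$-submodules $Q'\subseteq Q$. If each $\varphi\in\Sigma$ is nilpotent on $Q$, then $Q$ is nilpotent.
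\end{Le}
\begin{proof}
Suppose that $\ul Q\neq0$, and let $E$ be its localization at a minimal prime of its support. Since the annihilator of $\ul Q$ is radical, $E$ is a non-zero finite-dimensional vector space over the residue field. Each $\varphi\in\Sigma$ acts nilpotently on $E$ and takes subspaces to subspaces, and $E=\sum_\varphi\varphi E$. After dividing by a maximal proper $\Sigma$-stable subspace, we may assume that $0$ and $E$ are the only stable subspaces.

Choose $\varphi\in\Sigma$ such that $E_0=\varphi E$ is non-zero and of minimal dimension. Let $\psi\in\Sigma\cup\{\id\}$. The nilpotent operator $\varphi\psi$ maps $E_0$ into itself, so $\varphi\psi\varphi E=\varphi\psi E_0$ is a proper subspace of $E_0$. By minimality it is zero. Thus $\varphi$ kills $\sum_\psi\psi E_0$. This subspace is stable and non-zero, so it equals $E$. This contradicts $\varphi E\neq0$.
\end{proof}

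For $g\in R$ let $W_g$ be the filtration along $(g)$, for which we may take $\ell=1$. If $g\in\fa^n$ with $n\geq1$, then $W_g^\mu\subseteq W^{n\mu}$ for all $\mu$, directly from the definition. We obtain a map
\[W_g^{(\lambda/n)-}/W_g^{\lambda/n}\longrightarrow Gr_W^\lambda M,\]
whose image we denote by $I^\lambda(g,n)$.

\begin{Theo}\label{Criterion}
Let $\lambda$ be a jump.
\begin{enumerate}[(a)]
\item The largest $F$-pure submodule of $Gr_W^\lambda M$ is generated over $\cC^\lambda$ by the $I^\lambda(g,n)$ with $\lambda/n\in\Zp$. In particular, $Gr_W^\lambda M$ is nilpotent if and only if all of these vanish.
\item $Gr_W^\lambda M$ is the sum of all the $I^\lambda(g,n)$.
\end{enumerate}
In both statements it suffices to let $g$ run over the monomials of degree $n$ in a fixed system of generators $f_1,\ldots,f_r$ of $\fa$.
\end{Theo}
\begin{proof}
(a) Let $g\in\fa^n$ with $\mu=\lambda/n\in\Zp$, and choose $e\geq1$ with $\mu(q-1)\in\ZZ$. The operator $\kappa^eg^{\mu(q-1)}$ belongs to $\cC_e^\lambda$. By Theorem \ref{Range} (b) for the ideal $(g)$, it maps $W_g^{\mu-}$ onto itself. So $I^\lambda(g,n)$ lies in the largest $F$-pure submodule.

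Conversely, let $P$ be the $\cC^\lambda$-submodule generated by these $I^\lambda(g,n)$ with $g$ a monomial of degree $n$. We must show that $Q=Gr_W^\lambda M/P$ is nilpotent. Let $\Sigma$ be the set of operators $\kappa^eg$, where $e\geq1$, the number $n=\lambda(q-1)$ is an integer, and $g$ is a monomial of degree $n$. It is closed under composition. By Theorem \ref{Range} (a), $\cC^\lambda_+Q'=\sum_{\varphi\in\Sigma}\varphi Q'$ for all submodules $Q'\subseteq Q$.

Let $\varphi=\kappa^eg\in\Sigma$. Then $\mu=\lambda/n=1/(q-1)$ lies in $\Zp$. With $k=\mu(q^h-1)$, Lemma \ref{Basic} (c) and (d) give
\[\varphi^hW^{\lambda-}\subseteq\kappa^{he}g^k\ul M\subseteq W_g^{(k-1)/q^h}=W_g^{\mu-}\qquad(h\gg0).\]
So $\varphi^h$ maps $Gr_W^\lambda M$ into $I^\lambda(g,n)\subseteq P$. By Lemma \ref{Levitzki}, $Q$ is nilpotent.

(b) For rational $\nu>0$, let $U^\nu\subseteq Gr_W^\nu M$ be the sum of the $I^\nu(g,n)$ over all $n\geq1$ and all monomials $g$ of degree $n$. Lemma \ref{Basic} (c) gives $\kappa U^{p\nu}=U^\nu$.

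We claim that $f_iU^\nu\subseteq U^{\nu+1}$. Let $g$ be a monomial of degree $n$, and write $\mu=\nu/n=u/v$ with positive integers $u,v$. The monomial $g'=g^uf_i^v$ has degree $v(\nu+1)$. Fix $0<\eps\ll1$, let $e\gg0$, and put $k=\lfloor(\mu-\eps)q/u\rfloor$. Since $vk\leq q$,
\[f_iW_g^{\mu-}\subseteq\kappa^ef_i^qg^{\lceil(\mu-\eps)q\rceil}\ul M\subseteq\kappa^e(g')^k\ul M\subseteq W_{g'}^{(k-1)/q}.\]
As $e$ grows, $(k-1)/q$ tends to $1/v-\eps/u$. So the last module is $W_{g'}^{(1/v)-}$, which proves the claim.

It follows that $U^\nu$ is a $\cC^\nu$-submodule. Choose $j$ such that the jump $\nu=p^j\lambda$ lies in $\Zp$ and exceeds $\ell-1$. Then $Gr_W^\nu M$ is $F$-pure by Theorem \ref{Range} (b), so $U^\nu=Gr_W^\nu M$ by (a). Applying $\kappa^j$ gives $U^\lambda=Gr_W^\lambda M$.
\end{proof}

Suppose that a $\cC$-module has a finite filtration whose factors are nilpotent or simple. By the Schreier refinement theorem, the number of non-nilpotent factors does not depend on the filtration. This number is the \emph{length up to nilpotence}, that is, the length of the associated crystal. We denote it by $\len$.

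\begin{Theo}\label{Length}
There are $\alpha_1,\ldots,\alpha_m\in\Zp\cap(0,\ell]$, unique up to order, such that
\[\len Gr_W^\lambda M=\#\{i:\lambda-\alpha_i\in\ZZ_{\geq0}\}\qquad\text{for all }\lambda>0.\]
\end{Theo}
\begin{proof}
Uniqueness is clear from the formula. Let $A=\bigoplus_{n\geq0}\fa^n$ be the Rees algebra, which is noetherian and $F$-finite. By Lemma \ref{Basic} (d),
\[G=\bigoplus_{\lambda>0}Gr_W^\lambda M\]
is a $\mathbb Q$-graded $A$-module. By Lemma \ref{Basic} (e) it is generated in degrees at most $\ell$, so it is finitely generated by Proposition \ref{Discrete}. The surjections $\kappa\colon G_\lambda\to G_{\lambda/p}$ make $G$ an $F$-pure Cartier module over $A$.

Start with $G^0=G$. Given a non-zero $F$-pure graded Cartier submodule $G^j$, choose a maximal proper graded Cartier submodule $H^j\subset G^j$ and put $G^{j+1}=\ul{H^j}$. By Theorem \ref{Finiteness} (b) over $A$, this process ends with $0$.

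The piece $\cC^\lambda_e$ acts on $G_\lambda$ through $\kappa^eA_{\lambda(q-1)}$ if $\lambda(q-1)\in\ZZ$, and as zero otherwise. So the degree $\lambda$ parts of the $G^j$ and $H^j$ form a filtration of $Gr_W^\lambda M$ by $\cC^\lambda$-submodules. The factors $(H^j/G^{j+1})_\lambda$ are nilpotent. It remains to study $S=G^j/H^j$.

Let $0\neq x\in S_\lambda$. The graded Cartier submodule $\sum_{e\geq0}\kappa^e(Ax)$ must be all of $S$. Since $\kappa S=S$, we even have $S=\sum_{e\geq1}\kappa^e(Ax)$. In degree $\lambda$ this reads
\[S_\lambda=\cC_+^\lambda x.\]
Hence $S_\lambda$ is a simple non-nilpotent $\cC^\lambda$-module, and $\lambda\in\Zp$. Moreover $A_nx\neq0$ for some $n=\lambda(q-1)>0$. As $A$ is generated in degree one, $S_{\lambda+1}\neq0$.

Next we show that $S_\lambda=A_1S_{\lambda-1}$ for $\lambda>\ell$. This can be checked after localizing at a prime of $R$. Let $S$ be generated in degrees at most $d$. For $e\gg0$ we have $q\lambda-d\geq\ell q+c$, with $c$ as in Lemma \ref{Pigeonhole}. That lemma then gives $S_{q\lambda}=\sum_{y\in A_1}y^qS_{q(\lambda-1)}$, and applying $\kappa^e$ yields the assertion.

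Consequently the set $\{\lambda:S_\lambda\neq0\}$ is a disjoint union of progressions $\alpha+\ZZ_{\geq0}$, where each $\alpha$ is one of the finitely many jumps in $\Zp\cap(0,\ell]$. Each non-zero $S_\lambda$ contributes one to $\len Gr^\lambda_WM$. Listing these $\alpha$ for all $j$ proves the theorem.
\end{proof}

\begin{Bem}
Every jump $\lambda\in\Zp$ is congruent modulo $\ZZ$ to some $\alpha_i$. Indeed, for a suitable large $e$ the jump $q\lambda$ is congruent to $\lambda$, and Theorem \ref{Range} (b) applies to it. So the denominator criterion fails exactly at those jumps in $\Zp$ that lie below all the $\alpha_i$ in their class.
\end{Bem}

\section{Nilpotent graded pieces with denominator prime to $p$}

In this section $R$ is a polynomial ring over $\Fp$, with the map $\kappa$ of the introduction, and $M=R$. For $h\neq0$ we have $\kappa^ehR=R$ for $e\gg0$. Hence $R$ is $F$-regular, and $W^t=\tau(\fa^t)$ is the usual test ideal. Recall that $\kappa^eI\subseteq J$ if and only if $I\subseteq J^{[q]}$. For a polynomial $h\neq0$, Lemma \ref{Basic} gives $\kappa^eh^nR=\tau(h^{n/q})$ and $\tau(h^{t+1})=h\tau(h^t)$.

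We first produce reduced hypersurfaces with prescribed jumps, by the familiar device of adding base $p$ expansions without carrying.

\begin{Le}\label{Binomials}
Consider the irreducible polynomials $h_d=ux^d+vy^d\in\Fp[u,v,x,y]$, $d\geq1$.
\begin{enumerate}[(a)]
\item If $d>1$ is a power of $p$, then all $F$-jumping numbers of $h_d$ lie in $\frac1d\ZZ$, and $\frac1d$ is one of them.
\item Every positive rational number is an $F$-jumping number of some $h_d$.
\end{enumerate}
\end{Le}
\begin{proof}
For $n<q$, the terms of $h_d^n$ involve distinct members of the monomial basis of $R$ over $R^q$. Therefore
\begin{equation}\label{eq.binomial}
\tau(h_d^{n/q})=\Big(x^{\lfloor di/q\rfloor}y^{\lfloor dj/q\rfloor}\ :\ i+j=n,\ \tbinom ni\not\equiv0\bmod p\Big).
\end{equation}
By Lucas' theorem, the last condition says that $i$ and $j$ add without carrying in base $p$.

If $d=p^k\leq q$, then $\lfloor di/q\rfloor$ is formed by the leading $k$ of the $e$ digits of $i$. So the ideal \eqref{eq.binomial} depends only on $\lfloor dn/q\rfloor$, and it is the unit ideal exactly when this number is zero. This proves (a).

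For (b) it suffices to treat a rational $\beta\in(0,1]$. Take its non-terminating base $p$ expansion and distribute the non-zero digits alternately to two numbers $\beta'$ and $\beta''$. These are positive and rational, say $\beta'=b'/d$ and $\beta''=b''/d$. For every $e$, the integers $\lceil\beta'q\rceil-1$ and $\lceil\beta''q\rceil-1$ add up to $\lceil\beta q\rceil-1$ without carrying. By \eqref{eq.binomial}, $\tau(h_d^t)\not\subseteq(x^{b'},y^{b''})$ for all $t<\beta$. On the other hand, $h_d^n\in(x^{b'q},y^{b''q})$ for $n\geq\beta q$, so $\tau(h_d^\beta)\subseteq(x^{b'},y^{b''})$.
\end{proof}

Now let $f_i\in R_i$, for $1\leq i\leq\ell$, be non-constant polynomials in disjoint sets of variables. Put $R=\bigotimes R_i$ and $\fa=(f_1,\ldots,f_\ell)$, and fix $\lambda>0$. Choose decompositions of $\Fp$-vector spaces $R_i=\bigoplus_\gamma G_i^\gamma$, indexed by the $F$-jumping numbers $\gamma\leq\lambda+1$ of $f_i$ and by $\gamma=\infty$, such that
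\[\tau(f_i^t)=\bigoplus_{\gamma>t}G_i^\gamma\qquad(0\leq t\leq\lambda+1).\]
For a tuple $\gamma=(\gamma_1,\ldots,\gamma_\ell)$ of indices let $G^\gamma=\bigotimes G_i^{\gamma_i}\neq0$ and $|\gamma|=\sum\gamma_i$. If $|\gamma|$ is finite, put
\[s_e(\gamma)=\sum_i\big(q\gamma_i-\lceil q\gamma_i\rceil+1\big).\]
The $i$th summand is the representative of $q\gamma_i$ modulo $\ZZ$ in $(0,1]$. The first assertion of the next lemma is a form of Takagi's summation formula \cite{Tk}.

\begin{Le}\label{Sum}
One has $Gr^\lambda R\cong\bigoplus_{|\gamma|=\lambda}G^\gamma$. The ideal $\kappa^e\fa^{\lceil\lambda(q-1)\rceil}$ is a direct sum of some of the $G^\gamma$. A tuple with $|\gamma|=\lambda$ occurs in it if and only if $s_e(\gamma)\leq\lambda$.
\end{Le}
\begin{proof}
The map $\kappa$ on $R$ is the tensor product of the maps on the $R_i$. So for $n\leq(\lambda+1)q$,
\[\kappa^e\fa^n=\sum_{n_1+\cdots+n_\ell=n}\ \bigotimes_i\tau(f_i^{n_i/q}).\]
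This is the direct sum of those $G^\gamma$ with $\sum_i(\lceil q\gamma_i\rceil-1)\geq n$. The condition always holds if $|\gamma|=\infty$, and otherwise it reads $q|\gamma|-s_e(\gamma)\geq n$. Since $0<s_e(\gamma)\leq\ell$, taking $n=\lceil tq\rceil$ and $e\gg0$ gives $\tau(\fa^t)=\bigoplus_{|\gamma|>t}G^\gamma$ for $t\leq\lambda$. Taking $n=\lceil\lambda(q-1)\rceil$ gives the remaining assertions.
\end{proof}

If the $f_i$ are reduced, then $\fa$ is a radical complete intersection. Its associated graded ring is then reduced, so all its powers are integrally closed.

\begin{Theo}\label{Sharp}
Let $p$ be a prime, $\ell\geq2$, and $0<\lambda\leq\ell-1$ rational. There is a radical complete intersection $\fa$ of height $\ell$ in a polynomial ring $R$ over $\Fp$ such that $Gr^\lambda R$ is non-zero and nilpotent.
\end{Theo}
\begin{proof}
Choose a power $d$ of $p$ with $\beta=\lambda-(\ell-1)/d>0$. Let $f_1,\ldots,f_{\ell-1}$ be copies of $h_d$. By Lemma \ref{Binomials} there is a reduced $f_\ell$ with $F$-jumping number $\beta$. The tuple $(\frac1d,\ldots,\frac1d,\beta)$ shows that $Gr^\lambda R\neq0$.

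Let $|\gamma|=\lambda$ and $q\geq d$. Then $q\gamma_1,\ldots,q\gamma_{\ell-1}$ are integers, so $s_e(\gamma)>\ell-1\geq\lambda$. By Lemma \ref{Sum}, $\cC_e^\lambda$ annihilates $Gr^\lambda R$ for all such $e$. Hence $Gr^\lambda R$ is nilpotent.
\end{proof}

These ideals depend on $p$. The next one does not. It defines the cone over nine reduced points of the projective plane. In characteristic zero, blowing up the vertex and then the nine lines gives a log resolution, so the log canonical threshold is $\min\{3/3,\,2/1\}=1$.

\begin{Theo}\label{Cubics}
Let $p\geq5$, $R=\Fp[x,y,z]$, $\fm=(x,y,z)$ and $\fa=(x^3-y^3,\,x^3-z^3)$. Then $\tau(\fa^t)=R$ for $t<1$, and $\tau(\fa^1)=\kappa\fa^p=\fm$. If $p\equiv1\bmod3$, then $\kappa\fa^{p-1}=R$. If $p\equiv2\bmod3$, then $\kappa^e\fa^{q-1}\subseteq\fm$ for all $e\geq1$. In particular, $Gr^1R=\Fp$ is nilpotent if and only if $p\equiv2\bmod3$.
\end{Theo}
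\begin{proof}
Put $f=x^3-y^3$, $g=x^3-z^3$ and $m=\lfloor p/3\rfloor\geq1$. We have
\begin{equation}\label{eq.expand}
f^ig^j=\sum_{b,c}(-1)^{b+c}\binom ib\binom jc\,x^{3(i+j-b-c)}y^{3b}z^{3c}.
\end{equation}

Since $\fa^q\subseteq\fm^{3q}\subseteq\fm^{[q]}$, we have $\kappa\fa^p\subseteq\tau(\fa^1)\subseteq\fm$. The monomial $x^{3p-6m}y^{3m}z^{3m}$ occurs in $f^mg^{p-m}$ with coefficient $\binom{p-m}m\neq0$. As $3p-6m\leq p+4\leq2p-1$, its product with a suitable monomial $w$ is $x^{2p-1}y^{p-1}z^{p-1}$. So $\kappa(wf^mg^{p-m})$ is a linear form in which $x$ occurs. All exponents of $y$ and $z$ in $wf^mg^{p-m}$ are congruent to $p-1$ modulo $3$, so none equals $2p-1$. Hence this linear form is a multiple of $x$. The ideal $\fa$ is invariant under permutations of the variables, and we obtain $\kappa\fa^p=\tau(\fa^1)=\fm$.

By \eqref{eq.expand}, the monomial $(xyz)^{3m}$ occurs in $f^mg^{2m}$ with coefficient $\binom{2m}m\neq0$. If $p=3m+1$, this gives $\kappa\fa^{p-1}=R$. Iterating, $\kappa^e\fa^{q-1}=R$ for all $e$, so $\tau(\fa^t)=R$ for $t<1$.

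Now let $p=3m+2$. A product $f^ig^j$ with $i+j=p-1$ is homogeneous of degree $3(p-1)$. It does not contain $(xyz)^{p-1}$, because $3\nmid p-1$. So it lies in $\fm^{[p]}$. If $i+j=q-1$, then $i'=\lfloor pi/q\rfloor$ and $j'=\lfloor pj/q\rfloor$ add up to $p-1$, and $f^ig^j$ is divisible by $(f^{i'}g^{j'})^{q/p}\in\fm^{[q]}$. Thus $\kappa^e\fa^{q-1}\subseteq\fm$.

It remains to show that the $F$-pure threshold is nevertheless $1$. Consider $\psi=\kappa(fg)^{p-1}$, where
\[(fg)^{p-1}=\sum_{b,c=0}^{p-1}x^{3(2p-2-b-c)}y^{3b}z^{3c}.\]
Only the term with $b=c=m$ contributes to $\psi(xyz)$, and only the term with $b=c=2m+1$ contributes to $\psi(x^3)$. We find
\[\psi(xyz)=\kappa(x^{4p-1}y^{p-1}z^{p-1})=x^3,\qquad\psi(x^3)=\kappa\big((xyz)^{2p-1}\big)=xyz.\]
The polynomial $f^mg^{2m}xyz$ has degree $3(p-1)$. Hence for every $k\geq0$,
\[\kappa\big(f^mg^{2m}\psi^{2k}(xyz)\big)=\kappa(f^mg^{2m}xyz)=\binom{2m}m\neq0.\]
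With $e=2k+1$, the operator $\kappa f^mg^{2m}\psi^{2k}$ belongs to $\kappa^e\fa^n$, where
\[n=(p-2)p^{2k}+2(p^{2k}-1)=q-2.\]
So $\tau(\fa^{1-2/q})=R$ for all odd $e$, which completes the proof.
\end{proof}

\begin{Bem}
For a new variable $w$ one has $\kappa^e(\fa,w)^n=\sum_{k\geq0}w^k\kappa^e(\fa^{n+1-(k+1)q})R[w]$, where $\fa^j=R$ for $j\leq0$. So adjoining $w$ to the ideal of Theorem \ref{Cubics} raises the threshold by one and changes neither the graded piece at the threshold nor its nilpotence. Repeating this gives, for each $\ell\geq2$, one ideal over $\ZZ$ with $\ell$ generators for which the denominator criterion fails at $\lambda=\ell-1$ for infinitely many $p$.
\end{Bem}

The Bernstein-Sato roots of $\fa$ are the $p$-adic limits of sequences $(n_e)$ of non-negative integers with $\kappa^e\fa^{n_e}\neq\kappa^e\fa^{n_e+1}$ (\cite[Section 6.5]{QG}, \cite{JNQ}). Quinlan-Gallego asks in \cite[Question 6.16]{QG} whether the largest root is the negative of the $F$-pure threshold whenever that threshold lies in $\Zp$.

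\begin{Ko}\label{Roots}
Let $p\geq5$ and $p\equiv2\bmod3$. The ideal of Theorem \ref{Cubics} has $F$-pure threshold $1$, but $-1$ is not a Bernstein-Sato root.
\end{Ko}
\begin{proof}
The theorem gives $\kappa\fa^{p-1}=\kappa\fa^p=\fm$. As $\fa$ has two generators, $\fa^n=\fa^{[p]}\fa^{n-p}$ for $n\geq2p-1$. Thus $\kappa\fa^{kp-1}=\fa^{k-1}\fm=\kappa\fa^{kp}$ for all $k\geq1$. So no $n_e$ with $e\geq1$ is congruent to $-1$ modulo $p$.
\end{proof}

\section{Non-$F$-pure modules along an ideal}

We return to an arbitrary Cartier module $M$ and an arbitrary ideal $\fa$. For $\lambda>0$ consider the Cartier algebras
\[\cE^\lambda\ \subseteq\ \cC^\lambda\ \subseteq\ \cF^\lambda=\bigoplus_{e\geq0}\kappa^e\,\overline{\fa^{\lceil\lambda(q-1)\rceil}}.\]
As in \cite[Section 4]{St}, put $\sigma(M,\fa^\lambda)=(\cC_+^\lambda)^hM$ and $\bar\sigma(M,\fa^\lambda)=(\cF_+^\lambda)^hM$ for $h\gg0$. The second version is the one used in \cite{FST}.

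\begin{Theo}\label{Sigma}
For every $\lambda>0$ one has
\[W^\lambda\subseteq\sigma(M,\fa^\lambda)\subseteq\bar\sigma(M,\fa^\lambda)\subseteq W^{\lambda-},\]
and $\sigma(M,\fa^\lambda)/W^\lambda$ is the submodule of $Gr_W^\lambda M$ described in Theorem \ref{Criterion} (a). Moreover:
\begin{enumerate}[(a)]
\item If $\lambda\notin\Zp$, then $\sigma(M,\fa^\lambda)=\bar\sigma(M,\fa^\lambda)=W^\lambda$.
\item If $\lambda\in\Zp$ and $\lambda>\ell-1$, then $\sigma(M,\fa^\lambda)=\bar\sigma(M,\fa^\lambda)=W^{\lambda-}$.
\item $(\cE_+^\lambda)^hM=W^\lambda$ for $h\gg0$.
\end{enumerate}
\end{Theo}
\begin{proof}
Since $\fa^{\lceil\lambda\rceil}M_0\subseteq W^\lambda$, Lemma \ref{Basic} (b) gives $W^\lambda\subseteq\cE^\lambda_eW^\lambda$ for $e\gg0$. So $W^\lambda$ lies in the stable image of $M$ under each of the three algebras.

The module $\bar\sigma=\bar\sigma(M,\fa^\lambda)$ is contained in $\kappa^hM$ for all $h$, hence in $\ul M$. By Lemma \ref{Basic} (c) and (d), for $h\gg0$,
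\[\bar\sigma=(\cF_+^\lambda)^h\bar\sigma\subseteq\sum_{e\geq h}\cF_e^\lambda\ul M\subseteq\sum_{e\geq h}W^{\lambda-(\lambda+1)/q}=W^{\lambda-}.\]
Thus each of the three stable images is the preimage in $W^{\lambda-}$ of the stable image of $Gr_W^\lambda M$ under the same algebra. This proves the first assertion. Parts (a), (b) and (c) now follow from Theorem \ref{Range}, where for (c) we use $\lceil\lambda q\rceil>\lambda(q-1)$.
\end{proof}

If $M$ is $F$-regular outside $V(\fa)$, then $W^t=\tau(M,\fa^t)$ by Proposition \ref{TauIsW}. So the equality $\sigma(M,\fa^\lambda)=\tau(M,\fa^{\lambda-\eps})$ for $\lambda\in\Zp$, asked about in \cite[Section 4]{St}, holds for $\lambda>\ell-1$. By Theorem \ref{Sharp} it can fail at every other $\lambda\in\Zp$, for $\sigma$ and $\bar\sigma$ alike. Part (c) shows that the filtration $(\cE_+^\lambda)^hM$ is right-continuous for $\lambda>0$, which settles another question raised there.

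\begin{Ko}\label{SigmaSkoda}
For every $\lambda>\ell$ one has $\sigma(M,\fa^\lambda)=\fa\,\sigma(M,\fa^{\lambda-1})$, and likewise for $\bar\sigma$.
\end{Ko}
\begin{proof}
Both $\lambda$ and $\lambda-1$ exceed $\ell-1$, and either both lie in $\Zp$ or neither does. Apply Theorem \ref{Sigma} and Lemma \ref{Basic} (e).
\end{proof}

The corollary fails at $\lambda=\ell$: for $\fm=(x_1,\ldots,x_\ell)\subset R=\Fp[x_1,\ldots,x_\ell]$ one has $\sigma(R,\fm^\ell)=R$.

Finally, let $\lambda(p^{e_0}-1)\in\ZZ$, and let $\sigma'(M,\fa^\lambda)$ be the stable image of $M$ under $\bigoplus_{e_0\mid e}\cC_e^\lambda$. For sufficiently divisible $e_0$ this is one of the alternative definitions of the non-$F$-pure ideal in \cite[Section 14]{FST}, where it is asked whether the alternatives agree. St\"abler proves $\sigma'=\sigma$ when $\fa=(f)$ and $M_f$ is $F$-regular (\cite[Section 4]{St}). By Theorems \ref{Range} (b) and \ref{Sigma} (b), equality holds for every $M$ and $\fa$ when $\lambda>\ell-1$. It does not hold in general.

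\begin{Bsp}\label{Veronese}
Let $p$ be any prime, $\ell=3$ and $\lambda=1$. Put
\[\beta=\tfrac1{p+1}(1,1,p-1),\qquad\gamma=\tfrac1p\big(\beta+(p-1,0,0)\big),\]
so that $|\beta|=|\gamma|=1$. By Lemma \ref{Binomials} there are reduced polynomials $f_1,f_2,f_3$ in disjoint variables such that $\gamma_i$ is an $F$-jumping number of $f_i$. Let $\fa=(f_1,f_2,f_3)$. Its powers are integrally closed, so $\sigma=\bar\sigma$.

By Theorem \ref{Range} (b) for each $f_i$, the operator $\kappa^2\prod_if_i^{\beta_i(p^2-1)}\in\cC_2^1$ maps $I=\bigotimes_i\tau(f_i^{\beta_i-\eps})$ onto itself. Hence $I\subseteq\sigma(R,\fa^1)$, and in the notation of Lemma \ref{Sum},
\[G^\gamma\subseteq\bigotimes_i\tau(f_i^{\gamma_i-\eps})=\kappa f_1^{p-1}I\subseteq\sigma(R,\fa^1).\]
For even $e\geq2$ we have $q\gamma\equiv-\beta$ modulo $\ZZ^3$, so $s_e(\gamma)=2$. By Lemma \ref{Sum}, $G^\gamma$ is not contained in the sum of the ideals $\kappa^e\fa^{q-1}$ over these $e$. That sum contains $\sigma'(R,\fa^1)$ whenever $e_0$ is even. Therefore $\sigma'(R,\fa^1)\neq\sigma(R,\fa^1)$ for every even $e_0$.
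\end{Bsp}

\end{document}
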